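\documentclass[showpacs,fleqn,nobibnotes]{revtex4}
\usepackage{amsmath}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Resumming the gluino transverse momentum and pseudorapidity distributions at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pacs{12.38.Cy; 12.60.Jv; 14.80.Ly}

\begin{abstract}
The total cross section for gluino pair production is known with next-to-next-to-leading logarithmic (NNLL) soft-gluon resummation, while the gluino distributions are known at next-to-leading order (NLO) matched to parton showers. We derive the NNLL resummation of the double differential distribution in transverse momentum and pseudorapidity, with exact dependence on color, velocity and angle. From it we obtain all the threshold logarithms at NNLO and the four highest ones at N$^3$LO. The results are complete for decoupled squarks. For finite squark masses they are complete at NLL, and NNLL accuracy needs one further one-loop input, which we identify. The transverse momentum spectrum reduces to three independent color channels in each subprocess. This gives a sharp NLL bound on its squark mass dependence, which we apply to the SPS scenarios.
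\end{abstract}

\maketitle

The Standard Model explains neither the stability of the electroweak scale nor dark matter. Supersymmetry addresses both questions, and its minimal realization (MSSM) \cite{martin} predicts a color octet Majorana fermion, the gluino. Searches at the LHC now probe gluino masses around 2 TeV \cite{atlas}. Such a heavy pair leaves little energy for radiation, so that soft gluons generate large logarithms at every order in $\alpha_s$.

Brenner Mariotto and Rodriguez \cite{BMR} used the leading-order (LO) cross sections \cite{Dawson} to compute the transverse momentum ($p_T$) and pseudorapidity ($\eta$) distributions of gluinos, and asked which benchmark scenarios they can separate. Beyond LO, the present situation is the following:
\begin{itemize}
\item the total cross section is known at NLO \cite{NLO}, at NLL \cite{KM}, and at approximate NNLO with NNLL and Coulomb resummation \cite{LMP,NNLL};
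\item the gluino distributions are known at NLO \cite{NLO,golem}, also matched to parton showers \cite{PS};
\item resummed single-particle distributions exist for color triplets, namely top quarks \cite{LOS,Kid,Ahrens} and top squarks \cite{stopNLL,stopNNLL}.
\end{itemize}
To our knowledge the gluino distributions have not been resummed, nor computed beyond NLO. They do not follow from the resummed total cross section, which refers to a pair at rest. A gluino with given $p_T$ and $\eta$ is moving, and soft gluons then mix the color states of the pair.

In this paper we obtain:
\begin{enumerate}
\item the NNLL resummation of $d\sigma/dp_Td\eta$, Eq.~(\ref{main});
\item its four NNLO logarithms and its four highest N$^3$LO logarithms, Eqs.~(\ref{F2}) and (\ref{F3});
\item a scalar NNLL formula for the $p_T$ spectrum, Eq.~(\ref{pt}), and a sharp NLL bound on its squark mass dependence, Eq.~(\ref{bound}).
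\end{enumerate}
The method is the one developed for heavy quarks in Refs.~\cite{LOS,Ahrens}, and general fixed-order expansions of this type were given in Ref.~\cite{Kid}. The one-loop color mixing matrices for gluinos are due to Kulesza and Motyka \cite{KM}, who used their limit at rest. The relation between quark and gluino loop amplitudes is an instance of color ordering \cite{BDK}. What is new is the resummed gluino distribution built from these ingredients, with its explicit coefficients and its consequences.

Besides those of ordinary QCD, the couplings that we need are, up to phases:

- Gluino-gluino-gluon: $g_sf^{abc}\gamma^\mu$;

- Quark-squark-gluino: $\sqrt2\,g_s\,t^a(1\mp\gamma_5)/2$;

- Soft gluon of momentum $q$ on an external leg $k$: $g_s\T_k^a\,p_k^\mu/(p_k\cdot q)$, where $\T_k$ is the color charge of the leg.

We write $m$ for the gluino mass and $M$ for the common squark mass, and we neglect widths. The coupling $a=\alpha_s/4\pi$ runs with $n_f$ massless flavors, $da/d\ln\mu=-2\beta_0a^2-2\beta_1a^3-\dots$, where $\beta_0=11-2n_f/3$ and $\beta_1=102-38n_f/3$. Table~\ref{sps} lists the Snowmass Points and Slopes (SPS) \cite{SPS} considered in Ref.~\cite{BMR}. These spectra are light by present standards, and we use only their mass ratios.

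\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline\hline
Scenario & $m$ (GeV) & $M$ (GeV) & $r\ (\omega=0)$ & $r\ (\omega=1)$\\
\hline
SPS1a & 595.2 & 539.9 & 0.077 & 0.106\\
SPS1b & 916.1 & 836.2 & 0.076 & 0.104\\
SPS2 & 784.4 & 1533.6 & 0.295 & 0.300\\
SPS3 & 914.3 & 818.3 & 0.080 & 0.109\\
SPS4 & 721.0 & 732.2 & 0.060 & 0.084\\
SPS5 & 710.3 & 643.9 & 0.077 & 0.106\\
SPS6 & 708.5 & 641.3 & 0.078 & 0.106\\
SPS7 & 926.0 & 861.3 & 0.072 & 0.100\\
SPS8 & 820.5 & 1081.6 & 0.089 & 0.103\\
SPS9 & 1275.2 & 1219.2 & 0.067 & 0.094\\
\hline\hline
\end{tabular}
\caption{SPS masses, and the two extreme values of the $q\bar q$ suppression factor $r$ of Eq.~(\ref{r}) at $p_T=m/2$.}
\label{sps}
\end{table}

The subprocesses are $i(p_1)j(p_2)\to\tilde g(p_3)\tilde g(p_4)$ plus radiation, with $ij=gg,\,q\bar q,\,\bar qq$. The last two are equal by charge conjugation. We observe the gluino $p_3$, so that each event is counted twice. Let $S$ be the squared collider energy, $m_T^2=m^2+p_T^2$, and $\sinh y_h=(p_T/m_T)\sinh\eta$. The hadronic distribution is
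\begin{equation}
\frac{d\sigma}{dp_Td\eta}=\frac{2p_T^2\cosh\eta}{m_T\cosh y_h}\sum_{ij}\int dx_1dx_2\,f_i(x_1,\mu)f_j(x_2,\mu)\;s\,\frac{d^2\hat\sigma_{ij}}{dt_1du_1},
\label{had}
\end{equation}
where
\begin{equation}
s=x_1x_2S,\qquad t_1=-x_1\sqrt S\,m_Te^{-y_h},\qquad u_1=-x_2\sqrt S\,m_Te^{y_h}.
\end{equation}
The radiation is soft when $s_4=s+t_1+u_1\to0$. We work at leading power in $s_4$, where other partonic channels do not contribute. In this limit we define
\begin{equation}
y=\tfrac12\ln\frac{u_1}{t_1},\quad \kappa=\tanh y,\quad \ell=\ln\frac{m_T^2}{m^2},\quad v=\sqrt{1-\frac{4m^2}{s}},\quad b=\ln\frac{1+v}{1-v},\quad c=\coth b .
\end{equation}
The velocity $v$ is taken to be close neither to 0 nor to 1.

Our starting point is the factorization formula of Refs.~\cite{LOS,Ahrens}. Its derivation uses only the eikonal coupling, and so applies to any color representation. In Laplace space it reads
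\begin{equation}
F(\nu)\equiv\int ds_4\,e^{-\nu s_4}\frac{d^2\hat\sigma}{dt_1du_1}=\mathrm{Tr}\left[H(\mu)\,\tilde s(L,\mu)\right],\qquad L=\ln\frac{\mu_s^2}{\mu^2},\qquad \mu_s=\frac{e^{-\gamma_E}}{\nu m}.
\label{fact}
\end{equation}
The soft function $\tilde s=1+a\tilde s^{(1)}+\dots$ is a matrix in color space. So is the hard function $H=H_0+aH_1+\dots$, which is the spin sum of $|\mathcal M\rangle\langle\mathcal M|$ for the $\overline{\rm MS}$-subtracted amplitude $\mathcal M$, normalized by $\mathrm{Tr}H_0=d\hat\sigma_{\rm LO}/dt_1$. The parton densities multiply $F$ through their moments $N_1=-\nu u_1$ and $N_2=-\nu t_1$. We now determine each factor.

We begin with color. Let $C=3$ for $gg$ and $C=4/3$ for $q\bar q$, and define
\begin{equation}
X=(\T_3+\T_4)^2,\qquad Y=\T_1\cdot(\T_3-\T_4).
\end{equation}
Color conservation expresses all dipoles through these two operators:
\begin{equation}
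\T_1\!\cdot\!\T_2=\frac X2-C,\quad \T_3\!\cdot\!\T_4=\frac X2-3,\quad \T_1\!\cdot\!\T_3=\T_2\!\cdot\!\T_4=\frac Y2-\frac X4,\quad \T_1\!\cdot\!\T_4=\T_2\!\cdot\!\T_3=-\frac Y2-\frac X4 .
\label{dip}
\end{equation}
We use orthonormal bases labeled by the representation $R$ of the pair. They are $(1,8_S,27;\,8_A,10\oplus\overline{10})$ for $gg$ and $(1,8_S;\,8_A)$ for $q\bar q$. The three remaining $gg$ tensors are odd under charge conjugation of color. They never mix with the Born amplitude and can be dropped.

The operator $X$ is diagonal, with the Casimirs $C_R$ as eigenvalues. The operator $Y$ is odd under exchange of the gluino colors. It therefore connects only the states before the semicolon (columns below) with those after it (rows), through a block $Z$:
\begin{align}
gg:&\quad X=\mathrm{diag}(0,3,8;3,6),&& Z=-\begin{pmatrix}3/\sqrt2&3/2&\sqrt{3/2}\\0&\sqrt{18/5}&\sqrt{12/5}\end{pmatrix},\nonumber\\
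q\bar q:&\quad X=\mathrm{diag}(0,3;3),&& Z=-\begin{pmatrix}\sqrt2&\sqrt5/2\end{pmatrix}.
\label{Z}
\end{align}

To derive $Z$ for $gg$, note that $\delta^{a_1a_3}\delta^{a_2a_4}$ has components $\sqrt{\dim R}$. The color factors of the $t$- and $u$-channel graphs have components $\lambda_R\sqrt{\dim R}$ up to signs, with $\lambda_R=3-C_R/2$:
\begin{equation}
c_{t,u}=3\sqrt2\,\big(1/\sqrt2,\,1,\,-\sqrt{3/2};\,\pm1,\,0\big).
\label{ctu}
\end{equation}
The tensors $\delta^{a_1a_3}\delta^{a_2a_4}$ and $c_t$ are eigenvectors of $\T_1\cdot\T_3=Y/2-X/4$, with eigenvalues $-3$ and $-3/2$. These two equations fix all the entries of $Z$. For $q\bar q$, the color factor $t^{a_4}t^{a_3}=(\sqrt{2/3},\sqrt{5/3};\sqrt3)$ of $t$-channel squark exchange is an eigenvector with eigenvalue $-3/2$, which again fixes $Z$. After normalization of their bases, Eqs.~(46) and (48) of Ref.~\cite{KM} agree with Eq.~(\ref{Z}).

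The $gg$ Born amplitude is $u_1c_t+t_1c_u$ times a factor which carries all the spin dependence \cite{GHL}. Hence $H_0$ has rank one:
\begin{equation}
H_0^{gg}=\frac{9\pi\alpha_s^2}{4s^2(1-\kappa^2)}\left[\frac{1+\kappa^2}{2}+\frac{4m^2p_T^2}{s\,m_T^2}\right]B B^T,\qquad B=\big(1/\sqrt2,\,1,\,-\sqrt{3/2};\,\kappa,\,0\big).
\label{Hgg}
\end{equation}
For $q\bar q$, a Fierz rearrangement leaves two chirality structures. Gluon exchange contributes to both, and each squark graph contributes to one. With $z_t=s/[2(M^2-m^2-t_1)]$, and $z_u$ defined in the same way with $u_1$,
\begin{align}
H_0^{q\bar q}&=\frac{8\pi\alpha_s^2}{3s^4}\left[t_1^2Q_tQ_t^T+u_1^2Q_uQ_u^T+m^2s\,(Q_tQ_u^T+Q_uQ_t^T)\right],\label{Hqq}\\
Q_t&=\Big(-\tfrac{\sqrt2}{3}z_t,\,-\tfrac{\sqrt5}{3}z_t;\,1-z_t\Big),\qquad Q_u=\Big(\tfrac{\sqrt2}{3}z_u,\,\tfrac{\sqrt5}{3}z_u;\,1-z_u\Big).\nonumber
\end{align}
The traces of these matrices are the LO cross sections of Ref.~\cite{Dawson}. Both matrices are real and symmetric. We write
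\begin{equation}
\av O=\frac{\mathrm{Tr}(H_0O)}{\mathrm{Tr}H_0},\qquad \av O_1=\frac{\mathrm{Tr}(H_1O)}{\mathrm{Tr}H_0}.
\end{equation}
Table~\ref{mom} gives the Born averages that will be needed. For finite $M$, the $q\bar q$ averages follow in the same way from Eq.~(\ref{Hqq}).

\begin{table}[h]
\begin{tabular}{|c|c|c||c|c|c|}
\hline\hline
$O$ & $(3+\kappa^2)\av O_{gg}$ & $\av O_{q\bar q}$ & $O$ & $(3+\kappa^2)\av O_{gg}$ & $\av O_{q\bar q}$\\
\hline
$X$ & $15+3\kappa^2$ & 3 & $X^3$ & $795+27\kappa^2$ & 27\\
$Y$ & $-3\kappa$ & 0 & $X^2Y$ & $69\kappa$ & 0\\
$X^2$ & $105+9\kappa^2$ & 9 & $XYX$ & $45\kappa$ & 0\\
$XY$ & $3\kappa$ & 0 & $XY^2$ & $(99\kappa^2-45)/4$ & 39/4\\
$Y^2$ & $(9+33\kappa^2)/4$ & 13/4 & $YXY$ & $(27+75\kappa^2)/4$ & 15/4\\
 & & & $Y^3$ & $-99\kappa/4$ & 0\\
\hline\hline
\end{tabular}
\caption{Born color averages. The $q\bar q$ columns are for decoupled squarks. Reversing a product does not change its average.}
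\label{mom}
\end{table}

We next fix $H_1$ for decoupled squarks, the case used in the simplified models of gluino searches. Consider a heavy fermion with generators $T^a$ and Casimir $C_Q$, in $SU(N_c)$. The open line of a Majorana fermion obeys the same rules as that of a Dirac fermion, and a closed Majorana loop has a factor $1/2$.

Commuting the generators reduces the color factor of every one-loop graph, counterterm and infrared subtraction to the structures in
\begin{align}
\mathcal M_1^{gg}&=\sum_{k=t,u}c_k\Big(N_cA_k+C_QA_k'+\sum_fT_fA_k^f\Big)+d\,A_d,\label{Mgg}\\
\mathcal M_1^{q\bar q}&=c_0\Big(N_cA_1+C_FA_2+C_QA_3+\sum_fT_fA^f\Big)+e\,A_e .\label{Mqq}
\end{align}
Here
\begin{align*}
&c_t=T^aT^b,\qquad c_u=T^bT^a,\qquad d=\tfrac12f^{ace}f^{bde}\{T^c,T^d\}-\tfrac{N_c}{4}(c_t+c_u),\\
&c_0=t^a\otimes T^a,\qquad e=\{t^a,t^b\}\otimes\{T^a,T^b\},
\end{align*}
and $f$ runs over closed fermion loops with index $T_f$. The box graphs are reduced with the identity $T^eT^aT^bT^e=f^{ace}f^{bde}T^cT^d+(C_Q-N_c)T^aT^b$. The functions $A$ depend neither on the representation nor on $N_c$.

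For a heavy quark one has $C_Q=C_F$, $T_f=1/2$, and
\begin{equation}
d=\tfrac14\delta^{ab},\qquad e=(1-N_c^{-2})\,1\otimes1+(N_c-4/N_c)\,c_0 .
\end{equation}
The one-loop heavy quark amplitudes are known analytically for general $N_c$ \cite{BSY}. We take them in the 't~Hooft--Veltman scheme, with the pole mass and with heavy particles decoupled from $\alpha_s$. Their color singlet tensors give $A_d$ and $A_e$. The coefficients of $N_c$, of $1/N_c$ and of the closed loops then give all the other functions, except that $A_2$ and $A_3$ appear as a sum. The two are separated because $A_2$ is the Born amplitude times the massless form factor $-l^2+3l-8+\pi^2/6$, with $l=\ln[(-s-i0)/\mu^2]$.

The gluino amplitudes are now Eqs.~(\ref{Mgg}) and (\ref{Mqq}) with $N_c=C_Q=3$ and with $T_f=3/2$ for the gluino loop. The color vectors are those of Eq.~(\ref{ctu}) and
\begin{equation}
d=\big(\tfrac92,\,0,\,\tfrac{15}{2}\sqrt3;\,0,\,0\big),\qquad c_0=(0,0;2\sqrt3),\qquad e=(4\sqrt6,\,2\sqrt{15};\,0).
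\label{vec}
\end{equation}
For $d$ we used that $f^{ace}f^{bde}T^cT^d$ is the square of $c_t$ as an $s$-channel operator. Its components on the symmetric states are therefore $\lambda_R(\lambda_R-\frac32)\sqrt{\dim R}$. For $e$ we used $e=2\delta^{a_3a_4}+3d^{a_3a_4c}t^c$. Thus $H_1$, the spin sum of $|\mathcal M_1\rangle\langle\mathcal M_0|+{\rm h.c.}$, is determined at every angle by published functions.

The one-loop soft function is $\tilde s^{(1)}=\sum_{j,k}\T_j\cdot\T_k\,I_{jk}$, with $I_{jk}=I_{kj}$. The integrals do not depend on color and were computed in Ref.~\cite{Ahrens}. After renormalization, the nonzero ones are
\begin{align}
&I_{12}=-(L-\ell)^2-\tfrac{\pi^2}{6}-2\Li_2(1-e^{-\ell}),\qquad I_{14}=I_{24}=-\tfrac12L^2-\tfrac{\pi^2}{12},\nonumber\\
&I_{13}=-\tfrac12(L-4y)^2-\tfrac{\pi^2}{12}-2\Phi(y),\qquad I_{23}=I_{13}|_{y\to-y},\\
&I_{33}=-2L+4cb,\qquad I_{44}=-2L+4,\qquad I_{34}=-2cbL+J,\nonumber
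\end{align}
where $\Phi(y)=\Li_2(1-e^{b-2y})+\Li_2(1-e^{-b-2y})$ and $J=2c\,[b^2+\Li_2(1-e^{-2b})]$.

The identity $\Li_2(1-x)+\Li_2(1-1/x)=-\frac12\ln^2x$ gives $\Phi(y)+\Phi(-y)=-b^2-4y^2$ and $\ell^2+2\Li_2(1-e^{-\ell})=-2\Li_2(-p_T^2/m^2)$. Using Eq.~(\ref{dip}) we find
\begin{align}
\tilde s^{(1)}&=2CL^2+g_1L+s_1,\label{soft}\\
g_1&=2(\ell-cb)X+8yY+12(cb-1)-4C\ell,\label{g1}\\
s_1&=\frac{\pi^2}{3}C+2(X-2C)\,\Li_2\!\Big(\!-\frac{p_T^2}{m^2}\Big)+(X-6)J+(4y^2-b^2)X+12(1+cb)-2[\Phi(y)-\Phi(-y)]\,Y.\label{s1}
\end{align}

The scale dependence of the amplitude is $d\mathcal M/d\ln\mu=\Gamma\mathcal M$. Through two loops, for any representation, $\Gamma$ is given in Refs.~\cite{BN,FNPY}. With $\vartheta=b-i\pi$ it reads in our case
\begin{align}
\Gamma={}&\gamma_c\Big[\T_1\!\cdot\!\T_2\ln\frac{\mu^2}{-s-i0}+\sum_{k=3,4}\sum_{j=1,2}\T_k\!\cdot\!\T_j\ln\frac{m\mu}{2p_k\!\cdot\!p_j}\Big]-\T_3\!\cdot\!\T_4\left[\gamma_c\,\vartheta\coth\vartheta+24a^2\,\Xi(\vartheta)\right]\nonumber\\
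&+2\gamma^i+2\gamma^{\tilde g}-8a^2\chi(\vartheta)\sum_{j=1,2}if^{abc}\T_3^a\T_4^b\T_j^c\ln\frac{p_4\cdot p_j}{p_3\cdot p_j}.
\label{Gamma}
\end{align}
Here $\gamma_c=4a(1+Ka+\dots)$ with $K=67/3-\pi^2-10n_f/9$, and $2\gamma^{\tilde g}=-3\gamma_c+72(1-\zeta_3)a^2$. The constant $\gamma^i$ belongs to the incoming parton. The two functions are
\begin{align}
\Xi(\vartheta)={}&\tfrac{\pi^2}{6}+\zeta_3+\vartheta^2+\coth^2\!\vartheta\Big[\Li_3(e^{-2\vartheta})+\vartheta\Li_2(e^{-2\vartheta})-\zeta_3+\tfrac{\pi^2}{6}\vartheta+\tfrac13\vartheta^3\Big]\nonumber\\
&+\coth\vartheta\Big[\Li_2(e^{-2\vartheta})-2\vartheta\ln(1-e^{-2\vartheta})-\tfrac{\pi^2}{6}(1+\vartheta)-\vartheta^2-\tfrac13\vartheta^3\Big],\\
\chi(\vartheta)={}&\coth\vartheta\Big[\vartheta^2+2\vartheta\ln(1-e^{-2\vartheta})-\Li_2(e^{-2\vartheta})+\tfrac{\pi^2}{6}\Big]-\vartheta^2-\tfrac{\pi^2}{6}.
\end{align}
At large $N$, the moments of the parton densities obey $d\ln f_N/d\ln\mu=-2C\gamma_c\ln(Ne^{\gamma_E})+2\gamma^\phi$. Only the following combination of constants will enter \cite{BNX}:
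\begin{equation}
2\gamma^i+2\gamma^\phi=Cwa^2,\qquad w=-\tfrac{808}{9}+\tfrac{11}{3}\pi^2+84\zeta_3+n_f\Big(\tfrac{112}{27}-\tfrac29\pi^2\Big).
\end{equation}

The three-particle term of Eq.~(\ref{Gamma}) also reduces to $X$ and $Y$. We have $if^{abc}\T_3^a\T_4^b\T_1^c=[\T_3\cdot\T_4,\T_1\cdot\T_3]=\frac14[X,Y]$, and the tensor with $j=2$ is its negative by color conservation. The two logarithms are $\pm2y$, so the term equals $-8a^2y\chi\,[X,Y]$.

The product $f_{N_1}f_{N_2}F$ does not depend on $\mu$, and $N_1N_2e^{2\gamma_E}=s\,e^{\ell}/\mu_s^2$. Together with Eq.~(\ref{dip}), this gives
\begin{equation}
\frac{d\tilde s}{d\ln\mu}=-2C\gamma_cL\,\tilde s-G^\dagger\tilde s-\tilde s\,G,\qquad G=aG_1+a^2G_2+\dots,
\label{RG}
\end{equation}
where, omitting imaginary multiples of the identity, which cancel,
\begin{align}
G_1&=g_1+2\pi i(1+c)X,\label{G1}\\
G_2&=KG_1+Cw+72(1-\zeta_3)-12(X-6)\,\Xi(\vartheta)-8y\,\chi(\vartheta)\,[X,Y].\label{G2}
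\end{align}
The same $g_1$ appears in Eqs.~(\ref{soft}) and (\ref{G1}). The first came from real emission and the second from virtual poles, so this is a check of both.

We choose $\mu\sim m_T$, where $H$ has no large logarithms, and evolve $\tilde s$ from $\mu_s$, where $L=0$. With $a=a(\mu)$ and $a_s=a(\mu_s)$, the solution of Eq.~(\ref{RG}) gives our main result,
\begin{equation}
F(\nu)=e^{E}\,\mathrm{Tr}\Big[(H_0+aH_1)\,U^\dagger\,(1+a_ss_1)\,U\Big],
\label{main}
\end{equation}
where
\begin{align}
E&=2C\int_\mu^{\mu_s}\frac{d\mu'}{\mu'}\,\gamma_c\big(a(\mu')\big)\ln\frac{\mu_s^2}{\mu'^2},\\
U&=\Big(\frac{a}{a_s}\Big)^{G_1/2\beta_0}-\int_a^{a_s}\frac{da'}{2\beta_0}\Big(\frac{a'}{a_s}\Big)^{G_1/2\beta_0}\Big(G_2-\frac{\beta_1}{\beta_0}G_1\Big)\Big(\frac{a}{a'}\Big)^{G_1/2\beta_0}.
\end{align}
Indeed, the evolution matrix satisfies $dU/da_s=-[G_1+a_s(G_2-\beta_1G_1/\beta_0)+\dots]\,U/(2\beta_0a_s)$, with $U=1$ at $a_s=a$. The expression above solves this equation to first order in the second term.

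The exponent $E$ is the Drell--Yan one, and is to be evaluated with the three-loop $\gamma_c$ \cite{MVV} and the three-loop running coupling. For $aL\sim1$, the terms omitted from Eq.~(\ref{main}) are then of relative order $a^2$, which is NNLL accuracy. The formula is written for real $\nu$ and continued analytically. It can be inverted with the minimal prescription \cite{CMNT}, and matched by adding the NLO distribution and subtracting the first-order expansion of Eq.~(\ref{main}).

We now extract the fixed-order terms. Define $\mathcal D_nO=\frac12(G_n^\dagger O+OG_n)$. Equation~(\ref{RG}) gives the recursion
\begin{align}
\partial_L\tilde s^{(2)}&=(4CL-\beta_0+\mathcal D_1)\,\tilde s^{(1)}+4CKL+\mathcal D_21,\label{rec}\\
\partial_L\tilde s^{(3)}&=(4CL-2\beta_0+\mathcal D_1)\,\tilde s^{(2)}+(4CKL-\beta_1+\mathcal D_2)\,\tilde s^{(1)}+O(L).\nonumber
\end{align}
Since $H_0$ is real and symmetric, antisymmetric matrices have zero Born average. This has three consequences. First, $\av{\mathcal D_1O}=\av{g_1O}$ for real symmetric $O$. Second, the $[X,Y]$ term of $G_2$ drops out of $\av{\mathcal D_21}$. This average equals $\av{g_2}$, with
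\begin{equation}
g_2=Kg_1+Cw+72(1-\zeta_3)-12(X-6)\left[\Xi(b)-\pi^2(c-1)(cb-1)\right],
\label{g2}
\end{equation}
where the bracket is ${\rm Re}\,\Xi(b-i\pi)$. Third, the phase in $G_1$ survives only when it acts twice:
\begin{equation}
\av{\mathcal D_1^2g_1}=\av{g_1^3}-8\pi^2(1+c)^2y\,\av{[X,[X,Y]]}.
\end{equation}

We write $F=\mathrm{Tr}H_0\,(1+aF_1+a^2F_2+a^3F_3+\dots)$ and define
\begin{equation}
k_1=\av{s_1}+\av1_1,\qquad k_2=\av{g_2}-\beta_0\av{s_1}+\av{g_1s_1}+\av{g_1}_1 .
\end{equation}
Integrating Eq.~(\ref{rec}) and multiplying by $H$, we obtain $F_1=2CL^2+\av{g_1}L+k_1$ and
\begin{align}
F_2={}&2C^2L^4+2C\Big(\av{g_1}-\frac{\beta_0}{3}\Big)L^3+\Big[\frac{\av{g_1^2}-\beta_0\av{g_1}}{2}+2C(K+k_1)\Big]L^2+k_2L+O(L^0),\label{F2}\\
F_3={}&\frac43C^3L^6+2C^2\Big(\av{g_1}-\frac{2\beta_0}{3}\Big)L^5+C\Big[\av{g_1^2}-\frac{5\beta_0}{3}\av{g_1}+\frac{\beta_0^2}{3}+4CK+2Ck_1\Big]L^4\nonumber\\
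&+\Big[\frac{\av{g_1^3}}{6}-\frac43\pi^2(1+c)^2y\,\av{[X,[X,Y]]}-\frac{\beta_0}{2}\av{g_1^2}+\Big(\frac{\beta_0^2}{3}+2CK\Big)\av{g_1}\nonumber\\
&\qquad+2Ck_2-\frac23C\,(\beta_1+2\beta_0K+\beta_0k_1)\Big]L^3+O(L^2).\label{F3}
\end{align}
Since $g_1$, $s_1$ and $g_2$ are linear in $X$ and $Y$, Table~\ref{mom} makes every Born average explicit. For $gg$, the double commutator term in the $L^3$ coefficient is $-64\pi^2(1+c)^2y\kappa/(3+\kappa^2)$. It describes rescattering of the pair combined with a change of its color state, and it would be missed by any diagonal treatment of color.

To return to momentum space, note that $e^{\epsilon L/2}$ is the Laplace transform of $e^{-\gamma_E\epsilon}(s_4/m\mu)^\epsilon/[s_4\Gamma(\epsilon)]$. Let $D_k=[\ln^k(s_4/m\mu)/s_4]_+$. Up to $\delta(s_4)$ terms, differentiation in $\epsilon$ gives
\begin{equation}
L\to2D_0,\quad L^2\to8D_1,\quad L^3\to24(D_2-\zeta_2D_0),\quad L^4\to64(D_3-3\zeta_2D_1+2\zeta_3D_0),
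\end{equation}
and so on. Thus Eq.~(\ref{F2}) fixes all the plus distributions at NNLO, and Eq.~(\ref{F3}) fixes $D_5,\dots,D_2$ at N$^3$LO.

Equations (\ref{main}), (\ref{F2}) and (\ref{F3}) also hold for finite squark masses, with $H_0$ given by Eqs.~(\ref{Hgg}) and (\ref{Hqq}). We have not computed the color-resolved squark contribution to $H_1$. It is not needed at NLL. Nor is it needed for the three highest logarithms in $F_2$ and $F_3$, because $k_1$ is the constant term of the known NLO distribution \cite{NLO}. In the fourth logarithm it enters only through $\av{g_1}_1$.

We turn to the $p_T$ spectrum, for which the color mixing disappears. Let $\xi=4m_T^2/s$, and let $y$ be the rapidity in the partonic center-of-mass frame. Then $s_4=s(1-\sqrt\xi\cosh y)$, and
\begin{equation}
\int_0^1d\xi\,\xi^{N-1}\frac{d\hat\sigma}{dp_T^2}=2\int\frac{dy}{\cosh^{2N}y}\int ds_4\Big(1-\frac{s_4}{s}\Big)^{2N-1}\frac{d^2\hat\sigma}{dt_1du_1}.
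\end{equation}
At large $N$ the inner integral becomes $F(\nu)$ with $\nu=N/2m_T^2$, and the outer one becomes a Gaussian of width $N^{-1/2}$. Terms odd in $y$ integrate to zero. We may therefore set $y=0$, with corrections of order $\ln^kN/N$.

At $y=0$ every occurrence of $Y$ in Eqs.~(\ref{s1}), (\ref{G1}) and (\ref{G2}) vanishes, including the three-particle term. The evolution is then diagonal and the phases cancel, so that
\begin{equation}
\int_0^1d\xi\,\xi^{N-1}\frac{d\hat\sigma}{dp_T^2}=2\sqrt{\frac\pi N}\,e^E\sum_RB_R\,(1+ah_R)(1+a_ss_{1R})\Big(\frac a{a_s}\Big)^{g_{1R}/\beta_0}\exp\Big[(a-a_s)\frac{\beta_0g_{2R}-\beta_1g_{1R}}{\beta_0^2}\Big].
\label{pt}
\end{equation}
Here $\mu_s=2m_T^2/(mNe^{\gamma_E})$, $s=4m_T^2$ and $v=p_T/m_T$. The coefficients $g_{1R}$, $s_{1R}$ and $g_{2R}$ are Eqs.~(\ref{g1}), (\ref{s1}) and (\ref{g2}) at $y=0$ and $X=C_R$. The quantities $B_R$ and $B_Rh_R$ are the diagonal elements of $H_0$ and $H_1$. The nonzero Born weights are
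\begin{align}
gg:&\quad (B_1,B_{8_S},B_{27})=\frac{27\pi\alpha_s^2}{8s^2}\,(1+2v^2-2v^4)\,\Big(\frac16,\frac13,\frac12\Big),\label{Bgg}\\
q\bar q:&\quad (B_1,B_{8_S},B_{8_A})=\frac{4\pi\alpha_s^2}{3s^2}\Big(\frac29v^2z^2,\ \frac59v^2z^2,\ (2-v^2)(1-z)^2\Big),\qquad z=\frac{2m_T^2}{M^2+m^2+2p_T^2}.\label{Bqq}
\end{align}

For decoupled squarks, the $gg$ hard coefficients follow from the heavy quark ones in a simple way. In Eq.~(\ref{vec}), $d$ has no octet component, as is also the case for quarks. Its ratio to the Born color factor $(c_t+c_u)/2$ is $\lambda_R-\frac32=\frac32(1-C_R/3)$, and the corresponding ratio for a quark pair in the singlet state is also $\frac32$. Therefore
\begin{equation}
h_R=h_{8_S}+\Big(1-\frac{C_R}{3}\Big)\big(h_1^Q-h_{8_S}^Q\big),
\label{hR}
\end{equation}
where $h^Q$ refers to heavy quarks. The coefficient $h_{8_S}$ is $h^Q_{8_S}$ with $C_F\to3$ and with the index of the heavy loop changed as above.

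The limit $v\to0$ provides two further checks. Since $\Xi(0)=\zeta_3-1$, $cb\to1$ and $J\to4$, we find
\begin{equation}
g_{1R}\to-2C_R,\qquad s_{1R}\to\frac{\pi^2}{3}C+4C_R,\qquad g_{2R}\to Cw+C_R\Big(2\pi^2-\frac{98}{3}-12\zeta_3+\frac{20}{9}n_f\Big).
\end{equation}
These are the known coefficients for a pair at rest \cite{BFS}.

The second check concerns Eq.~(\ref{hR}). In the normalization of Ref.~\cite{LMP}, the NLO threshold constant for a singlet quark pair is $C_F(\pi^2/4-5)+N_c(17-2\ln^22-7\pi^2/12)$. The octet constant exceeds it by $N_c(4+\ln2-\pi^2/8)$ \cite{CM}. The soft constant is linear in $C_R$, so the rule (\ref{hR}) applies to these numbers too. It gives
\begin{equation}
36-6\ln^22-\pi^2+C_R\Big(4+\ln2-\frac{\pi^2}{8}\Big),
\end{equation}
which is the squark-independent part of the gluino constant in Eq.~(39) of Ref.~\cite{LMP}, including the 27-plet.

We can now ask how well the resummed spectrum resolves the squark mass. At NLL, the $gg$ part of Eq.~(\ref{pt}) does not depend on $M$. Let $r$ be the ratio of the $q\bar q$ part to its value for decoupled squarks. The two octets have the same exponent, so Eq.~(\ref{Bqq}) gives
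\begin{equation}
r=(1-z)^2+Az^2,\qquad A=\frac{v^2(5+2\omega)}{9(2-v^2)},\qquad \omega=\Big(\frac a{a_s}\Big)^{6(cb-\ell)/\beta_0}.
\label{r}
\end{equation}
At $y=0$ we have $c>1$ and $b-\ell=2\ln(1+v)>0$. For real $N$ with $\mu_s$ perturbative and below $\mu$, it follows that $0<\omega<1$ and $A<7/9$.

Completing the square, $r=A/(1+A)+(1+A)\,[z-1/(1+A)]^2$. Moreover $r$ is convex in $z$, and $0<z\le1$ when $M\ge m$. Hence, at NLL and at leading power,
\begin{equation}
r\ge\frac{A}{1+A}\quad\text{for all }M,\qquad\qquad r\le1\quad\text{for }M\ge m .
\label{bound}
\end{equation}
Both bounds are sharp. The first is attained at $M^2=m^2+2Am_T^2$, and the second is approached as $M\to\infty$.

Since $r$ is linear in $\omega$, its values at $\omega=0$ and $\omega=1$ bracket the whole NLL effect. They are given in Table~\ref{sps} for $p_T=m/2$, where $A=(5+2\omega)/81$ and $z=5/(3+2M^2/m^2)$. In every scenario except SPS2, squark exchange reduces the $q\bar q$ contribution to between 6\% and 11\% of its decoupled value. At equal $\omega$, the values of $r$ for SPS1b and SPS7 differ by less than 0.005, and those for SPS5 and SPS6 by less than 0.001. At this $p_T$ and to this accuracy, soft radiation does not turn the squark mass into a useful handle on these pairs of scenarios, which Ref.~\cite{BMR} found hard to separate at LO.

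In summary, we have brought the gluino $p_T$ and $\eta$ distributions to NNLL accuracy, the logarithmic order available until now only for the total cross section. We have also given all their NNLO threshold logarithms and the four highest ones at N$^3$LO. For decoupled squarks, every ingredient is either explicit above or fixed by published results. For finite squark masses, the NLL result and three logarithms at each of these orders are fixed, and the rest requires the color-resolved squark contribution to the one-loop amplitude.

These are leading-power results. They do not include the NNLO $\delta(s_4)$ term, nor the Coulomb resummation needed when $v\sim\alpha_s$. We have not performed the convolution with parton densities, so the numerical size of the new corrections at the LHC remains to be evaluated from Eqs.~(\ref{had}) and (\ref{main}).

\begin{thebibliography}{99}
\bibitem{martin} S.~P. Martin, hep-ph/9709356.
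\bibitem{atlas} ATLAS Collaboration, arXiv:2010.14293.
\bibitem{BMR} C. Brenner Mariotto and M.~C. Rodriguez, arXiv:0805.2395.
\bibitem{Dawson} S. Dawson, E. Eichten and C. Quigg, Phys. Rev. D {\bf 31}, 1581 (1985).
\bibitem{NLO} W. Beenakker, R. H\"opker, M. Spira and P.~M. Zerwas, Nucl. Phys. B {\bf 492}, 51 (1997).
\bibitem{KM} A. Kulesza and L. Motyka, arXiv:0905.4749.
\bibitem{LMP} U. Langenfeld, S. Moch and T. Pfoh, arXiv:1208.4281.
\bibitem{NNLL} W. Beenakker {\it et al.}, arXiv:1404.3134, arXiv:1607.07741 and arXiv:2404.18837; M. Beneke, J. Piclum, C. Schwinn and C. Wever, arXiv:1607.07574.
\bibitem{golem} D. Gon\c{c}alves-Netto {\it et al.}, arXiv:1211.0286.
\bibitem{PS} C. Degrande, B. Fuks, V. Hirschi, J. Proudom and H.-S. Shao, arXiv:1510.00391.
\bibitem{LOS} N. Kidonakis and G. Sterman, hep-ph/9705234; E. Laenen, G. Oderda and G. Sterman, hep-ph/9806467.
\bibitem{Kid} N. Kidonakis, hep-ph/0303186, hep-ph/0509079 and arXiv:1009.4935.
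\bibitem{Ahrens} V. Ahrens, A. Ferroglia, M. Neubert, B.~D. Pecjak and L.~L. Yang, arXiv:1103.0550.
\bibitem{stopNLL} W. Beenakker, S. Brensing, M. Kr\"amer, A. Kulesza, E. Laenen and I. Niessen, arXiv:1006.4771.
\bibitem{stopNNLL} A. Broggio, A. Ferroglia, M. Neubert, L. Vernazza and L.~L. Yang, arXiv:1312.4540.
\bibitem{BDK} Z. Bern, L. Dixon and D.~A. Kosower, hep-ph/9409393.
\bibitem{SPS} B.~C. Allanach {\it et al.}, hep-ph/0202233.
\bibitem{GHL} C.~J. Goebel, F. Halzen and J.~P. Leveille, Phys. Rev. D {\bf 23}, 2682 (1981).
\bibitem{BSY} S. Badger, R. Sattler and V. Yundin, arXiv:1101.5947.
\bibitem{BN} T. Becher and M. Neubert, arXiv:0904.1021.
\bibitem{FNPY} A. Ferroglia, M. Neubert, B.~D. Pecjak and L.~L. Yang, arXiv:0908.3676, Eqs.~(5), (10), (31) and (33).
\bibitem{BNX} T. Becher, M. Neubert and G. Xu, arXiv:0710.0680; V. Ahrens, T. Becher, M. Neubert and L.~L. Yang, arXiv:0809.4283.
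\bibitem{MVV} S. Moch, J.~A.~M. Vermaseren and A. Vogt, hep-ph/0403192.
\bibitem{CMNT} S. Catani, M.~L. Mangano, P. Nason and L. Trentadue, hep-ph/9604351.
\bibitem{BFS} M. Beneke, P. Falgari and C. Schwinn, arXiv:0907.1443.
\bibitem{CM} K. Hagiwara, Y. Sumino and H. Yokoya, arXiv:0804.1014; M. Czakon and A. Mitov, arXiv:0811.4119 and arXiv:0812.0353.
\end{thebibliography}

\end{document}
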